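\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
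\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{Divisible codes and holomorphic vertex operator algebras with a linear gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analogue of the Conway--Thompson theorem for vertex operator algebras whose modules need not be simple currents. Let $A$ be a positive strongly rational vertex operator algebra with nilpotent module category. We show that, for all $n$ in an arithmetic progression, $A^{\otimes n}$ has a holomorphic extension which adds no vector of weight below $\delta n$, where $\delta>0$ depends only on $A$. In particular, in every central charge $c$ divisible by $8$, some holomorphic framed vertex operator algebra agrees with its Virasoro frame up to a weight proportional to $c$.
\end{abstract}

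\section{Introduction}

In this paper, we ask how large the gap between a holomorphic vertex operator algebra (VOA) and a frame inside it can be. For codes and lattices the answer is classical. There are doubly even self-dual codes whose minimum weight is proportional to the length \cite{MST}. By a theorem of Conway and Thompson, there are even unimodular lattices whose minimum norm is proportional to the rank \cite{MH}. The associated VOAs agree with a tensor power of $V_{A_1}$, or of the Heisenberg VOA, up to a weight proportional to the central charge (see also \cite{HM}). Both theorems are proved by averaging over the isotropic subgroups of a group of simple currents.

The first case beyond simple currents is that of a Virasoro frame $L(\frac12,0)^{\otimes n}$. Here the gap is governed by the $\frac1{16}$-code, which is triply even, and by its dual. Harada, Lam and Munemasa \cite{HLM} determined the $\frac1{16}$-codes of the moonshine VOA that come from Type~II $\Z_4$-codes. Such codes are extended doublings, and the dual of a doubling contains words of weight $4$ whatever the length. Reed--Muller codes give a gap of order $n^{1/3}$. The usual averaging does not apply, because being triply even is a cubic condition.

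We show that a linear gap is possible for Virasoro frames (Theorem~\ref{thm:framed}). The main result (Theorem~\ref{thm:main}) says the same for the tensor powers of every positive strongly rational VOA whose module category is nilpotent. This includes all those whose global dimension is a prime power. The linear order is best possible. The proof has two parts. We first construct codes whose dual distance is linear and whose powers are highly divisible (Theorem~\ref{thm:codes}). We then use them to trivialize the obstructions to a Lagrangian algebra. Modules of irrational dimension need a separate argument at this point.

Over large fields, algebraic curves give codes with good duals and good powers (see \cite{CCX}). The difficulty is the descent to a prime field. Randriambololona \cite{Ra} obtained good binary codes with good squares by concatenation, which leaves short words in the dual. Good quantum codes with a transversal $T$ gate were recently constructed in \cite{SJ} and \cite{LWC}. The distance of a quantum code ignores short dual words that act trivially, whereas we must exclude all short dual words. We have not found the statement we need in the literature, so we prove it in full.

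Evaluation at supersingular points goes back to \cite{Ih,TVZ}; for higher dimensions see \cite{Ma}. We use moduli spaces of Drinfeld's shtukas \cite{Dr,Laf} with many legs, placed at primes of different degrees. This choice recalls the cyclic codes of Berlekamp and Justesen \cite{BJ}. It makes any few Frobenius twists of a section have small degree along some curve through all the points. It also gives a self-map of small degree fixing all the points. We use this map to bound the dual distance, by an induction modelled on that of Angehrn and Siu \cite{AS} and on the Frobenius methods of \cite{Sm,Ke}.

The paper is arranged as follows. Section~\ref{sec:pre} fixes the terminology for codes and shows how to make a code divisible by puncturing it. The codes are constructed in Section~\ref{sec:codes}, and the VOAs in Section~\ref{sec:voa}.

\section{Codes and their powers}\label{sec:pre}

Throughout, $p$ is a prime and a \emph{code} is a subspace of $\F_p^n$. The all-one vector is $\one$. The power $C^{*s}$ is the span of the coordinatewise products of $s$ words of $C$. If $\one\in C$, then every polynomial of degree at most $s$ in words of $C$ lies in $C^{*s}$. A code has \emph{strength} $d$ if its restriction to every set of at most $d$ coordinates is surjective. Equivalently, its dual has no nonzero word of weight at most $d$. A code is \emph{$p^t$-divisible} if $p^t$ divides all its weights.

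\begin{lem}\label{lem:select}
Given $p$ and $t$, there are $s\ge1$ and $\gamma>0$ with the following property. Let $Q\ge2$, and let $N$ be large in terms of $p,t,Q$. Let $C\ni\one$ be a code of length $N$ and strength $N/Q$, with $\dim C^{*s}\le\gamma N/\log Q$. If $p^t\mid n$ and $N/4p\le n\le N/4$, then there is a set $J$ of $n$ coordinates such that $(C|_J)^{*t}$ is $p^t$-divisible.
\end{lem}

\begin{proof}
Put $s_i=t(p-1)(2pt)^i$, $B=C^{*s_t}$ and $s=s_t+1$. Let $\mathcal M\subset(\Z/p^t)^N$ consist of the vectors whose $i$th digit in base $p$ lies in $C^{*s_i}$ for $0\le i<t$. A carry is a polynomial of degree at most $2pt$ in the lower digits, so $\mathcal M$ is a group. It contains the constants and, for $x\in C^{*t}$, the $\{0,1\}$-vector $x^{p-1}$. It is therefore enough to find $J$ with $\sum_{j\in J}y_j=0$ for all $y\in\mathcal M$.

Let $k=\lfloor N/(2\dim C^{*s})\rfloor$. For small $\gamma$ we have $k\ge(\log Q)/4\gamma\ge2$. Choose a set $\Omega$ of coordinates maximizing $|\Omega|-k\dim(C^{*s}|_\Omega)$, and restrict everything to $\Omega$. Then $|\Omega|\ge N/2$, and for $X\subset\Omega$ we have
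\[
|\Omega\setminus X|\ge k(\dim C^{*s}|_\Omega-\dim C^{*s}|_X).
\]
By Edmonds' base packing theorem \cite{Ed}, $C^{*s}$ has $k$ disjoint information sets in $\Omega$. In particular it has no word of weight one. Since $B*C\subset C^{*s}$ and $C$ has strength $N/Q$, every nonzero word of $B$, and hence of $\mathcal M$, has weight greater than $N/Q$.

A word of $B$ of weight at most $w$ has at most $w/k$ nonzero entries on one of the information sets, each of which has size at most $N/k$. So there are at most $k(epN/w)^{w/k}$ such words. Hence $\mathcal M$ has at most $k^t(epQ)^{tw/k}$ words of weight $w>N/Q$.

Put each element of $\Omega$ into $J$ independently with probability $\rho=n/|\Omega|\in[1/4p,1/2]$. Let $\zeta=e^{2\pi i/p^t}$. The probability that $J$ has size $n$ and annihilates $\mathcal M$ is the average over $y\in\mathcal M$ of
\[
a(y)=\int_0^1e^{-2\pi in\theta}\prod_{j\in\Omega}\bigl(1-\rho+\rho\,\zeta^{y_j}e^{2\pi i\theta}\bigr)\,d\theta .
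\]
If $y$ is constant, then $a(y)=\Pr(|J|=n)\ge1/(N+1)$, because $p^t\mid n$. Suppose that $y$ is at Hamming distance $w>0$ from the nearest constant. For each $\theta$, at least $w$ of the numbers $\zeta^{y_j}e^{2\pi i\theta}$ have argument at least $\pi/p^t$ in absolute value. Thus $|a(y)|\le e^{-\beta w}$ with $\beta=\beta(p,t)>0$. Choose $\gamma$ so small that $t\log(epQ)/k\le\beta/2$ for all $Q\ge2$. Then the nonconstant $y$ contribute at most $p^tk^t\sum_{w>N/Q}e^{-\beta w/2}$ to the sum. For large $N$ this is less than $1/(N+1)$, so the probability is positive.
\end{proof}

\section{Construction of divisible codes}\label{sec:codes}

\subsection{Interpolation at fixed points}

Let $Y$ be a smooth projective scheme of pure dimension $r$ over a finite field $E$ of characteristic $p$, with canonical bundle $\omega$ and absolute Frobenius $F$. Let $L$ be an ample, globally generated line bundle, and let $a>r$ be such that $\omega^{-1}L^{a-r}$ is ample. We omit tensor signs between line bundles.

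\begin{lem}\label{lem:gg}
Let $P$ be a nef line bundle. If $\mathcal F$ is coherent, then $F^e_*(\mathcal F\otimes(\omega^{-1}L^aP)^{p^e})$ is globally generated for large $e$. If $\pi:Y'\to Y$ is finite \'etale, then $\pi_*\pi^*(L^aP)$ is globally generated.
\end{lem}

\begin{proof}
By Serre vanishing, the first sheaf is $0$-regular with respect to $L$ for large $e$. For $\mathcal F=\pi_*\omega_{Y'}$, the trace of Frobenius maps it onto the second.
\end{proof}

\begin{prop}\label{prop:interp}
Let $\Psi:Y\to Y$ be a finite surjective morphism of schemes, not necessarily over $E$. Let $\lambda\ge2$ be an integer such that $L^\lambda\Psi^*L^{-1}$ is nef. Let $S$ be a nonempty finite set of $E$-points, each fixed by $\Psi$. Assume that
\begin{itemize}
\item[$(*)$] if $W$ is an irreducible closed subset of positive dimension which meets $S$ and satisfies $\Psi(W)=W$, then some section of $L^a$ vanishes on $S$ but not on $W$.
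\end{itemize}
Put $K=(a+1)(\lambda+2)^r$. Then some section of $L^K$ is nonzero at exactly one point of $S$.
\end{prop}

\begin{proof}
Let $\fa_e=\bigcap_{z\in S}\fm_z^{[p^e]}$. Say that a closed subset $W$, with ideal sheaf $I_W$, has \emph{cost} $\kappa\ge1$ if for infinitely many $e$ there is $g\in H^0(L^{\kappa p^e})$ with
\[
g\notin\fa_e,\qquad I_Wg\subset\fa_e.
\]
Such a $W$ meets $S$. A component of $Y$ meeting $S$ has cost $1$.

(A) \emph{If $W$ has cost $\kappa$ and $f\in H^0(L^b)$ vanishes on $S$, then some irreducible component of $W\cap\{f=0\}$ has cost $\kappa+b+1$.}

We have $f^{p^e}\in\fa_e$. Take the largest $\nu<p^e$ with $f^\nu g\notin\fa_e$. Then $I_W+(f)$ multiplies $f^\nu g$ into $\fa_e$. This ideal contains a product $\fq_1\cdots\fq_u$, independent of $e$, of ideals of components of $W\cap\{f=0\}$. Take the largest $i<u$ with $\fq_1\cdots\fq_if^\nu g\not\subset\fa_e$. For large $e$, some global section $h$ of $\fq_1\cdots\fq_iL^{p^e}$ satisfies $hf^\nu g\notin\fa_e$, while $\fq_{i+1}hf^\nu g\subset\fa_e$. Multiply by a section of $L^{b(p^e-\nu)}$ which is nonzero at a point where $hf^\nu g\notin\fa_e$. The same $i$ occurs for infinitely many $e$, which proves (A).

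(B) \emph{Let $W$ have cost $\kappa$. There is $z\in S\cap W$ such that, for every irreducible closed $W'\ni z$ not contained in $W$, some section of $L^{\kappa+a}$ vanishes on $S$ but not on $W'$. If $W=\{z\}$, then some section of $L^{\kappa+a}$ vanishes on $S\setminus\{z\}$ but not at $z$.}

Fix a large $e$, a corresponding $g$, and $z\in S$ with $g\notin\fm_z^{[p^e]}$. Using the trace $F^e_*\omega\to\omega$, define the $\cO_Y$-linear map
\[
\varphi:F^e_*(\omega^{1-p^e}L^{ap^e})\longrightarrow L^{\kappa+a},\qquad u\longmapsto\mathrm{Tr}(gu).
\]
If $gu\in\fm_y^{[p^e]}$, then $\varphi(u)$ vanishes at $y$. The trace pairing is perfect, so $\varphi$ is surjective at $z$, and hence at the generic point of $W'$. At that generic point, the source of $\varphi$ equals its subsheaf $F^e_*(I_W\omega^{1-p^e}L^{ap^e})$. This subsheaf is globally generated by Lemma~\ref{lem:gg}, and $\varphi$ sends its sections to sections vanishing on $S$. This gives the first claim. If $W=\{z\}$, then $g\in\fm_y^{[p^e]}$ for $y\in S\setminus\{z\}$, and we use global generation of the whole source. This proves (B).

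Now let $W$ be irreducible of positive dimension and of cost $\kappa$, and put $b=\lambda(\kappa+a)+a$. We claim that some section of $L^b$ vanishes on $S$ but not on $W$. If $\Psi(W)=W$, this follows from $(*)$. Otherwise $W'=\Psi(W)$ contains the point $z$ of (B) and is not contained in $W$. Let $f$ be the section given by (B). Then $\Psi^*f$ vanishes on $S$ but not on $W$. The claim follows, since $L^b\Psi^*L^{-(\kappa+a)}$ is globally generated by Lemma~\ref{lem:gg}.

By (A), we obtain an irreducible subset of smaller dimension and of cost $\kappa'=\kappa+b+1$, where $\kappa'+a\le(\lambda+2)(\kappa+a)$. After at most $r$ steps we reach a point of $S$, and (B) finishes the proof.
\end{proof}

\subsection{Moduli spaces of shtukas}

Let $r$ be even and positive. Let $\Delta$ be a quaternion division algebra over $\F_p(T)$ ramified at $2r$ places, none of which is $0$, $1$ or $\infty$. Let $\cD$ be a maximal order of $\Delta$ over $\mathbb P^1$. Let $U$ be the complement in $\mathbb P^1$ of $0$, $\infty$ and the ramified places, and let $I$ be the subscheme $T^h=0$.

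A \emph{shtuka} over an $\F_p$-scheme $B$ consists of legs $x_1,\dots,x_r\in U(B)$ and a chain
\[
{}^\sigma\cE(-\tfrac r2\infty)=\cE_0\subset\cE_1\subset\dots\subset\cE_r=\cE
\]
of locally free right $\cD\boxtimes\cO_B$-modules of rank one on $\mathbb P^1\times B$. Here ${}^\sigma$ is pullback by the Frobenius of $B$, and $\cQ_l=\cE_l/\cE_{l-1}$ is required to be a vector bundle of rank two on the graph of $x_l$. We write $\tau$ for the composite inclusion. We add a trivialization of $\cE$ along $I$ compatible with $\tau$, and we identify $\cE$ with $\cE(\infty)$.

The resulting Deligne--Mumford stack $\cY$ is smooth over $U^r$ of relative dimension $r$ \cite{Laf,Lau}. It is nonempty, as one sees by taking $\cE=\cD$ and $\tau=(T-1)^{r/2}$. It is proper over $U^r$ by Lau's criterion \cite[Theorem~A]{Lau} (see also \cite{CKP}). For a quaternion algebra, this criterion asks that half the number of ramified places exceed the sum of the first entries of the dominant coweights of the modifications. Ours are $(1,0)$, taken $r$ times, and $(-\frac r2,-\frac r2)$, so the sum is $r/2$.

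Put $\eta_l=\det\cQ_l$, and write $\sim$ for equality in $\mathrm{Pic}\otimes\mathbb Q$.

\begin{lem}\label{lem:proj}
For large $h$, the part of $\cY$ where the legs are distinct is a projective scheme over its base. It carries a relatively ample, globally generated line bundle $L$ such that $(p-1)L\sim\sum_l\eta_l$ on each fibre.
\end{lem}

\begin{proof}
Normalize $\deg\cE$ to lie in a fixed set of four large consecutive integers. The stack without level structure is of finite type. So we may assume that $\cE$ is always a sum of bundles $\cO(e)$ with $0\le e\le b$, where $b$ is independent of $h$. For $h>b$, the direct image $\mathcal W$ of $\cE$ on $B$ is a subbundle of the trivialized bundle $\cE|_I$. This defines a map to a Grassmannian.

Suppose that two geometric points with the same legs have the same image. We get a linear isomorphism $\alpha:H^0(\cE)\to H^0(\cE')$ which is the identity along $I$. For $u\in H^0(\cE(-\infty))$, the section $\alpha(Tu)-T\alpha(u)$ vanishes along $I$, so it is zero for large $h$. Thus $\alpha$ comes from an isomorphism $\cE\to\cE'$. It commutes with $\tau$ and $\cD$, because the commutators are maps of bounded degree vanishing along $I$. For the same reason there are no nontrivial automorphisms. By properness, the map to the product of the Grassmannian and the base is finite. Take $L=\det\mathcal W^{-1}$.

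Since $\tau$ is invertible at $\infty$, we have $\det(\cE|_\infty)\sim0$. Taking determinants of cohomology along the chain gives $\det\mathcal W\sim p\det\mathcal W+\sum_l\eta_l$.
\end{proof}

We fix such an $h$. The base is noetherian and connected. Hence there is $a>r$ such that $\omega^{-1}L^{a-r}$ is ample on every fibre, and the intersection number $(\eta_1\cdots\eta_r)$ is the same on all fibres.

Let $m_l=2f_l$ be large even integers with a common multiple $M$, and let $E=\F_{p^M}$. By Dirichlet's theorem for $\F_p[T]$, there are distinct monic irreducible polynomials $\fp_l\equiv1\pmod{T^h}$ of degree $f_l$. Choose a root $x_l\in E$ of $\fp_l$, and let $Y$ be the fibre of $\cY$ at $(x_1,\dots,x_r)$.

Over $\fp_1\times\dots\times\fp_r$ the order of the legs is immaterial. The \emph{partial Frobenius} $\Phi_l$ replaces $\cE$ by the kernel of $\cE\to\cQ_l$. This replaces $x_l$ by $x_l^p$ and $\cQ_l$ by ${}^\sigma\cQ_l$, and leaves the other legs and cokernels unchanged. The $\Phi_l$ commute, and their product is the absolute Frobenius.

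Call $(v,j)\in\Z_{\ge0}^r\times\Z_{\ge0}$ \emph{admissible} if $v_l\equiv j\pmod{m_l}$ for all $l$. In this case $\prod_l\Phi_l^{v_l}$ and the $j$th power of the Frobenius of $E$ define a finite surjective endomorphism $\Psi_{v,j}$ of the scheme $Y$, with
\begin{equation}\label{eq:pull}
\Psi_{v,j}^*\eta_l\sim p^{v_l}\eta_l .
\end{equation}

\begin{lem}\label{lem:hasse}
There are smooth divisors $H_l\sim\frac12(p^{f_l}-1)\eta_l$ on $Y$, meeting transversally, such that $\Phi_l^{m_l}$ is the identity on $H_l$.
\end{lem}

\begin{proof}
Drop the index $l$. At $\fp$ the order $\cD$ is a matrix algebra, so we may replace $\cE$ there by its Morita equivalent of rank two. The cokernel of $\tau$ near $\fp$ is supported at $x$ only. Hence, on the fibre at $x$, the $p^f$-linear operator $\tau^f$ has rank one. Let $\ell$ be its image. We have $\det(\cE|_x)\sim0$, because $\det\cE$ is the product of bundles pulled back from $\mathbb P^1$ and from $Y$. Therefore $\ell\sim-\eta/2$. Let $H$ be the zero scheme of the map $\ell^{p^f}\to\ell$ induced by $\tau^f$.

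In a first order deformation, ${}^\sigma\cE$ stays constant. So the tangent space of $Y$ is the sum of $r$ lines, the $l$th of which records the motion of the kernel of $\tau$ in ${}^\sigma\cE|_{x_l}$. The divisor $H$ is the locus where this kernel equals the Frobenius pullback $\ell^{p^f}$, which also stays constant. Thus the differentials of the equations of the $H_l$ are the coordinate functions, which gives smoothness and transversality.

At a geometric point of $H$, the operator $\tau^{2f}$ vanishes on the fibre at $x$. Comparing lengths, its image near $\fp$ is $\fp\cE$. So $\Phi^{2f}$ replaces $\cE$ by $\fp\cE$, and multiplication by the polynomial $\fp\equiv1\pmod{T^h}$ identifies this with $\cE(-f\infty)$, together with its level structure.
\end{proof}

By \eqref{eq:pull} applied to $\Phi_l^{m_l}$, we have $\eta_l|_{H_l}\sim0$. Hence $\eta_l$ is nef, and every intersection number containing $\eta_l^2$ is zero. Since $L$ is ample, $Z=\bigcap_lH_l$ is a nonempty reduced finite scheme, of degree
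\begin{equation}\label{eq:Q}
Q=(\eta_1\cdots\eta_r)\prod_l\tfrac12(p^{f_l}-1).
\end{equation}
On $Z$, the map $\Psi_{v,j}$ agrees with $F^j$. Taking $v=0$ and $j=M$, we see that $Z$ consists of $E$-points.

The smooth curve $X_i=\bigcap_{l\ne i}H_l$ contains $Z$. On each of its components, $\eta_l$ has degree zero for $l\ne i$. So $\eta_i$ has positive degree there, and the component contains a point of $Z$.

\subsection{Coverings}

\begin{lem}\label{lem:cover}
For every large $d$ there is a finite \'etale covering $\pi:Y'\to Y$ of degree $p^d+1$ with the following properties. The maps $\Psi_{v,j}$ lift to $Y'$. The set $Z'=\pi^{-1}(Z)$ consists of $E$-points, on which $\Psi_{v,j}$ agrees with $F^j$. The inverse image of each component of each $X_i$ is connected.
\end{lem}

\begin{proof}
Let $\fq$ be a place of large degree $d$. The $\tau$-invariants of $\cE|_\fq$ define a $\mathrm{GL}_2(\F_{p^d})$-torsor over $Y$. Let $Y'$ be the associated covering with fibre $\mathbb P^1(\F_{p^d})$. The $\Phi_l$ do not change $\cE$ near $\fq$, so they lift. Over $H_l$, the map $\Phi_l^{m_l}$ acts on the torsor by the scalar $\fp_l\bmod\fq$. This gives the first two properties, and shows that $Z$ splits completely in the associated $\PGL_2$-torsor. It remains to choose $\fq$.

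Let $X$ be a component of $X_i$, and let $G\subset\PGL_2(\F_{p^d})$ be its monodromy group. Fix a closed point $y\in X\setminus Z$, with residue field of degree $e$ over $\F_p$. At $y$, the operator $\tau^e$ is linear and commutes with $\tau$. So its reduced trace and norm lie in $\F_p(T)$. Put $\theta=\mathrm{Trd}(\tau^e)^2/\mathrm{Nrd}(\tau^e)$. At $\fp_i$ the trace is a unit and the norm is not, because $y\notin H_i$. Hence $\theta$ is not constant.

The Frobenius element of $y$ in $G$ has invariant $\mathrm{tr}^2/\det$ equal to $\theta\bmod\fq$. The function $\theta$ takes only $O(p^{d/2})$ elements of $\F_{p^d}$ to $\infty$ or into proper subfields. So we can choose $\fq$ such that $\theta\bmod\fq$ generates $\F_{p^d}$, for all the finitely many $X$ at once. Then $|G|\to\infty$ with $d$, and $G$ is not conjugate into $\PGL_2$ of a proper subfield.

An abelian \'etale covering of a curve over $E$ in which a rational point splits completely has degree at most the class number. Applying this twice, we see that $G$ is not metabelian for large $d$. By Dickson's classification of the subgroups of $\PGL_2(\F_{p^d})$, the group $G$ contains $\mathrm{PSL}_2(\F_{p^d})$. It is therefore transitive on the projective line.
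\end{proof}

We keep the names $L,\eta_l,H_l,X_i$ for their pullbacks to $Y'$. The same integer $a$ serves for $Y'$.

\begin{lem}\label{lem:indep}
Let $(v,j)$ be admissible, and suppose that the $2^r$ subset sums of $v_1,\dots,v_r$ are distinct. Put $\lambda=p^{\max v_l}$ and $K=(a+1)(\lambda+2)^r$. Then any $p^d$ points of $Z'$ impose independent conditions on $H^0(Y',L^K)$.
\end{lem}

\begin{proof}
Let $\Psi=\Psi_{v,j}$. By \eqref{eq:pull}, the bundle $L^\lambda\Psi^*L^{-1}$ is nef. By Proposition~\ref{prop:interp} and induction on $|S|$, it suffices to verify $(*)$ for $S\subset Z'$ with $|S|\le p^d$.

Let $W$ be as in $(*)$, of dimension $k$, and let $z\in W\cap S$. For a $k$-subset $A$ of $\{1,\dots,r\}$, put $\eta_A=\prod_{l\in A}\eta_l$. If $(\eta_A\cdot W)\neq0$, then the projection formula over $\F_p$ shows that $\Psi|_W$ has degree $p^{\sum_{l\in A}v_l}$. Hence there is at most one such $A$, and there is one since $L$ is ample. For $l\notin A$ we get $(H_l\cdot L^{k-1}\cdot W)=0$. Since $z\in H_l\cap W$, this forces $W\subset H_l$.

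Thus $W$ is a connected component of the smooth $k$-dimensional scheme $\bigcap_{l\notin A}H_l$. For $i\in A$, it contains the component of $X_i$ through $z$. By Lemma~\ref{lem:cover}, it contains all $p^d+1$ points of the fibre of $\pi$ through $z$. These impose independent conditions on $H^0(L^a)$ by Lemma~\ref{lem:gg}. As $|S|\le p^d$, some section vanishes on $S$ but not on this fibre.
\end{proof}

\subsection{The codes}

We now choose the integers $m_l$.

\begin{lem}\label{lem:periods}
Given $s$, there are an even $r$, positive multiples $m_1,\dots,m_r$ of $8$, and an admissible pair $(v,j_0)$ such that, with $m=\min m_l$,
\begin{enumerate}
\item[(i)] the subset sums of $v$ are distinct, and $\max v_l\le m/8r$;
\item[(ii)] for any real numbers $j_1,\dots,j_s$ there is an $i$ such that every $j_b$ is within $m_i/8$ of a multiple of $m_i$.
\end{enumerate}
These properties persist when all $m_l$, $v_l$ and $j_0$ are multiplied by a positive integer.
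\end{lem}

\begin{proof}
Let $l$ run over the pairs $0\le\alpha<\beta\le8^s$, of which there is an even number. Put $u_l=2^\beta-2^\alpha$ and $w_l=2^\beta+2^\alpha$. For a large integer $A$ and a sufficiently divisible $M$, set
\[
m_l=\frac{M}{u_l(A+w_l)},\qquad v_l=\frac{Mw_l}{A(A+w_l)},\qquad j_0=\frac MA .
\]
Then $j_0-v_l=u_lm_l$, so $(v,j_0)$ is admissible. The functions $w_l/(A+w_l)$ of $A$ have distinct poles, and $v_l/m\to0$ as $A\to\infty$. This gives (i) for large $A$.

We have $1/m_l=\xi_\beta-\xi_\alpha$, where $\xi_\alpha=(2^\alpha A+4^\alpha)/M$. Two of the $8^s+1$ points $(\xi_\alpha j_1,\dots,\xi_\alpha j_s)$ of $(\mathbb R/\Z)^s$ lie in a common cube of side $1/8$. This gives (ii). The last assertion amounts to replacing $M$ by a multiple.
\end{proof}

We can now prove the result on codes that is needed for VOAs.

\begin{thm}\label{thm:codes}
For every prime $p$ and every $t\geq1$ there is $\delta>0$ with the following property. For each positive multiple $n$ of $p^t$, there is a code $D\subset\F_p^n$ of strength $\delta n$, containing $\one$, such that $D^{*t}$ is $p^t$-divisible.
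\end{thm}

\begin{proof}
Take $s$ and $\gamma$ from Lemma~\ref{lem:select}. Take $r$, $m_l$, $v$ and $M$ from Lemma~\ref{lem:periods}, with $A$ fixed and $M$ to be chosen large. Then $m$ is proportional to $M$, while $a$ does not depend on $M$. By (i), the integer $K$ of Lemma~\ref{lem:indep} satisfies
\[
K\le(a+1)2^rp^{m/8}.
\]

Let $N=|Z'|=Q(p^d+1)$. Trivialize $L$ on $Z'$, and let $V\subset E^N$ be the image of $H^0(Y',L^K)$. Let $\sigma$ be the coordinatewise $p$th power. The space $E\one+\sum_{j=0}^{M-1}\sigma^jV$ is stable under $\sigma$, so it equals $C\otimes E$ for a code $C\subset\F_p^N$. By Lemma~\ref{lem:indep}, $C$ has strength $p^d\ge N/2Q$.

We bound $\dim C^{*s}$. For $j\ge0$, let $v(j)$ be the vector of least nonnegative residues of $j$ modulo the $m_l$. Since $\Psi_{v(j),j}$ agrees with $F^j$ on $Z'$, the space $\sigma^jV$ consists of values of sections of $\Psi_{v(j),j}^*L^K$.

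Consider a product of at most $s$ spaces $\sigma^{j_b}V$, and choose $i$ as in (ii). Applying $\sigma^{m_i/8}$ does not change its dimension, so we may assume that $v_i(j_b)\le m_i/4$ for all $b$. The product then consists of values of sections of one line bundle on the curve $X_i\supset Z'$. This bundle has positive degree on each component. By Lemma~\ref{lem:proj} and \eqref{eq:pull}, its total degree is at most
\[
sKp^{m_i/4}\deg(\eta_i|_{X_i})=\frac{2sKp^{m_i/4}N}{p^{m_i/2}-1}\le4sKp^{-m/4}N .
\]
The components are geometrically connected, so the dimension of the space of sections is at most twice the degree. There are at most $sM^s$ products. Hence
\[
\dim C^{*s}\le1+8s^2(a+1)2^rM^sp^{-m/8}N .
\]
By \eqref{eq:Q}, $\log Q=O(M)$. We may therefore fix $M$ so that $\dim C^{*s}\le\gamma N/\log(2Q)$ for all large $d$.

Consecutive lengths $N$ have ratio at most $p$. So for every large $n$ there is a $d$ with $N/4p\le n\le N/4$. Lemma~\ref{lem:select}, with $2Q$ in place of $Q$, gives $D=C|_J$, of strength $n/2Q$. For the finitely many remaining $n$, take $D=\F_p\one$ and decrease $\delta$.
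\end{proof}

\section{Holomorphic vertex operator algebras with a linear gap}\label{sec:voa}

A VOA is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. It is \emph{positive} if all its other irreducible modules have positive conformal weight. The modules of such a VOA form a modular category \cite{Hu} with positive dimensions \cite{DLN}.

\subsection{Virasoro frames}

\begin{thm}\label{thm:framed}
There is $\delta>0$ such that, for every positive multiple $n$ of $16$, there is a holomorphic VOA $V$ with a Virasoro frame $T=L(\frac12,0)^{\otimes n}$ and $V_j=T_j$ for all $j<\delta n$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:codes} with $p=2$ and $t=3$ gives a triply even code $D\ni\one$ of length $n$ and strength $\delta'n$. By Lam and Yamauchi \cite{LY}, a triply even code containing $\one$, of length divisible by $16$, is the $\frac1{16}$-code of a holomorphic framed VOA $V$. An irreducible $T$-submodule of $V$ other than $T$ has either a nonzero $\frac1{16}$-word in $D$, or zero $\frac1{16}$-word and a nonzero $\frac12$-word in $D^\perp$ \cite{DGH}. Since $D\subset D^\perp$, its conformal weight exceeds $\delta'n/16$.
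\end{proof}

For large $n$, the space $V_2$ is spanned by the $n$ Ising vectors of $T$. So $V$ has exactly one Virasoro frame, in contrast with the moonshine VOA.

\subsection{Graded fusion categories}

\begin{df}
Let $G$ be a finite $p$-group. A subgroup $H\subset G^n$ is a \emph{$(\delta,t)$-subgroup} if
\begin{enumerate}
\item[(i)] it contains the constant elements;
\item[(ii)] it projects onto $G^J$ whenever $|J|\le\delta n$;
\item[(iii)] for $h,h',h''\in H$, the number of $i$ at which $(h_i,h_i',h_i'')$ takes any given value is divisible by $p^t$.
\end{enumerate}
\end{df}

The image of such a subgroup under a surjection $G\to\bar G$ is again one. Moreover,
\begin{equation}\label{eq:supp}
\text{every $h\neq1$ in $H$ has more than $\delta n$ nontrivial coordinates.}
\end{equation}
Otherwise, by (ii), some $h'\in H$ is nontrivial at exactly one point of the support of $h$, contrary to (iii).

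\begin{lem}\label{lem:group}
Given $G$ and $t$, there are $\delta>0$ and $n_0$ such that $G^n$ has a $(\delta,t)$-subgroup for every multiple $n$ of $n_0$.
\end{lem}

\begin{proof}
Embed $G$ in the group of upper unitriangular $u\times u$ matrices over $\F_p$. Take $D$ from Theorem~\ref{thm:codes}, with a large $t'$ in place of $t$. Let $H$ consist of the elements of $G^n$ whose $(k,l)$ entry lies in $D^{*(p-1)(l-k)}$ for all $k<l$. This is a subgroup containing the constants. For $x\in D$ and $g\in G$, it contains the element equal to $g$ on the support of $x$ and to $1$ elsewhere. This gives (ii). The indicator vector of the set in (iii) is a polynomial of bounded degree in the entries of $h,h',h''$. So it lies in $D^{*t'}$, which gives (iii).
\end{proof}

Let $\cS$ be $\Vect$, or let $p=2$ and $\cS=\sVec$. A \emph{central $G$-extension} of $\cS$ is a faithfully $G$-graded fusion category $\cB$ with trivial component $\cS$, together with a braided lift of $\cS$ to the centre of $\cB$. By \cite{ENO,DN}, these are classified by the pointed homotopy classes of maps $BG\to B\mathrm{Pic}(\cS)$. As $\cS$ is symmetric, the target is an infinite loop space. So the classes form an abelian group $h(G)$, contravariant in $G$, whose addition is the degreewise product over $\cS$. A class is zero exactly when there is a graded tensor functor $\Vect_G\to\cB$. The homotopy groups $\pi_1,\pi_2,\pi_3$ of the target are $0,0,\C^\times$ for $\Vect$ and $\Z/2,\Z/2,\C^\times$ for $\sVec$, and the higher ones vanish.

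Write $\cB_n$ for the product of $n$ copies of $\cB$ over $\cS$. It is graded by $G^n$.

\begin{lem}\label{lem:section}
Let $\cB$ be a central $G$-extension of $\cS$. There are $\delta>0$, $t\geq1$ and $n_0$ such that, for every multiple $n$ of $n_0$, there are a $(\delta,t)$-subgroup $H\subset G^n$ and a graded tensor functor $\Vect_H\to\cB_n$.
\end{lem}

\begin{proof}
We must arrange that $\sum_i\mathrm{pr}_i^*[\cB]=0$ in $h(H)$. If $\cS=\sVec$, let $x:G\to\Z/2$ be the map induced on $\pi_1$. It records the components of $\cB$ which contain no invertible object. Let $\iota\in h(\Z/2)$ be the class of an Ising category. Then
\[
[\cB]=[\cP]+x^*\iota,
\]
where $\cP$ is pointed. If $\cS=\Vect$, then $\cP=\cB$ and the second term is absent. We treat the two terms separately.

Write $\cP=\Vect_\Gamma^\omega$. Here $\Gamma$ is an extension of $G$ by the group $\langle f\rangle$ of simple objects of $\cS$. We may take $\omega$ normalized, with values of $p$-power order. The half-braiding of $f$ is a function $\beta$ on $\Gamma$ whose coboundary is a ratio of values of $\omega$, so its values also have $p$-power order. Choose $t\ge3$ such that $p^t$ kills all these values. Let $\tilde H\subset\Gamma^n$ be a $(\delta,t)$-subgroup, and let $H$ be its image in $G^n$.

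By (iii), the cocycle $\prod_i\omega(h_i,h_i',h_i'')$ is identically $1$ on $\tilde H$, so $\Vect_{\tilde H}\subset\cP^{\boxtimes n}$. For the same reason, the words of $N=\tilde H\cap\langle f\rangle^n$ have even weight, and their half-braidings are trivial on $\tilde H$. Now $\cP_n$ is the de-equivariantization of $\cP^{\boxtimes n}$ by the Tannakian category of even words in $\cS^{\boxtimes n}$. So it receives a graded tensor functor from the de-equivariantization of $\Vect_{\tilde H}$ by $\Vect_N$, which is $\Vect_H$. Thus $\sum_i\mathrm{pr}_i^*[\cP]=0$.

The second term is pulled back from the class $y=\sum_i\mathrm{pr}_i^*\iota\in h(S)$, where $S=x(H)\subset(\Z/2)^n$. Choose a basis of $S$. Stably, $BS$ is the wedge of the smash products of copies of $B\Z/2$, indexed by the nonempty subsets of the basis. A smash product of four or more copies is $3$-connected, so it contributes nothing to $h(S)$. Hence $y$ is determined by its restrictions to subgroups $S_0$ of rank at most $3$. By (iii), every homomorphism $S_0\to\Z/2$ occurs among the $\mathrm{pr}_i$ a multiple of $8$ times. The group $h(S_0)$ is killed by $8$, since it is filtered by subquotients of $H^1(S_0,\Z/2)$, $H^2(S_0,\Z/2)$ and $H^3(S_0,\C^\times)$. Therefore $y=0$.
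\end{proof}

\subsection{Nilpotent module categories}

For a fusion category $\cC$, let $\cC_{\mathrm{ad}}$ be the subcategory generated by the objects $X\otimes X^*$ with $X$ simple. One calls $\cC$ \emph{nilpotent} if iterating this operation leads to $\Vect$ \cite{GN}. We write $\cK'$ for the centralizer of a subcategory $\cK$. For connected \'etale algebras and their local modules, we refer to \cite{DMNO}. Such an algebra is \emph{Lagrangian} if its category of local modules is $\Vect$.

\begin{lem}\label{lem:sym}
If $\cC$ is a nilpotent modular category, then $\cC^{\boxtimes8}$ has a fusion subcategory $\cK$ with $\cK'=\cK$.
\end{lem}

\begin{proof}
Let $\cK_0$ be a maximal symmetric subcategory of $\cC$, and put $\cN=\cK_0'$. We use \cite[Proposition~3.22]{DGNO2}: the double braiding of simple objects $X,Y$ is a scalar if and only if $X\otimes X^*$ centralizes $Y$, if and only if $X$ centralizes $Y\otimes Y^*$.

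As in \cite{DGNO1}, we have $\cN_{\mathrm{ad}}\subset\cK_0$. Otherwise, let $\cN_1\subset\cN_{\mathrm{ad}}$ be the last term of the adjoint series not contained in $\cK_0$. Then $(\cN_1)_{\mathrm{ad}}$ centralizes $\cN$, so $\cN_1$ centralizes $\cN_{\mathrm{ad}}\supset\cN_1$. Thus $\cN_1$ and $\cK_0$ generate a larger symmetric subcategory, a contradiction.

It follows that all double braidings of simple objects of $\cN$ are scalars. They define a nondegenerate symmetric bicharacter on an abelian group $B$, which grades $\cN$ with trivial component $\cK_0$. By the four squares theorem, there is a $4\times4$ integer matrix $X$ with $X^{\mathsf T}X\equiv-1$ modulo $|B|$. Its graph in $B^8$ is its own orthogonal complement. Let $\cK$ be the part of $\cN^{\boxtimes8}$ graded by this graph.
\end{proof}

\begin{prop}\label{prop:lagr}
Let $\cC$ be a nilpotent modular category with positive dimensions. There are $\delta>0$ and $n_0$ such that, for every multiple $n$ of $n_0$, the category $\cC^{\boxtimes n}$ has a Lagrangian algebra in which every simple summand $X_1\boxtimes\dots\boxtimes X_n$ other than the unit has more than $\delta n$ nontrivial factors.
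\end{prop}

\begin{proof}
By \cite[Theorem~1.1]{DGNO1}, $\cC$ is a product of modular categories of prime power dimension. So we may assume that $\dim\cC$ is a power of $p$. After replacing $\cC$ by a power, we may assume that its multiplicative central charge is $1$ and, by Lemma~\ref{lem:sym}, that it contains a subcategory $\cK=\cK'$. By Deligne's theorem \cite{De}, $\cK=\Rep(G,z)$, where $G$ is a $p$-group and $z$ is central with $z^2=1$.

Let $\cB$ be the category of modules in $\cC$ over $\Fun(G/\langle z\rangle)$. The modules lying in $\cK$ form $\cS=\Rep(\langle z\rangle,z)$, and the free module functor $\cK\to\cS$ is the fibre functor. On a simple object of $\cB$, the double braiding with $\cK$ is a tensor automorphism of this functor, that is, an element of $G$. This grades $\cB$ by $G$ (cf.~\cite[\S4.4]{DGNO2}). The trivial component is $\cS$ because $\cK'=\cK$, and the grading is faithful by a dimension count. So $\cB$ is a central $G$-extension of $\cS$.

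Put $\cK_n=\cK^{\boxtimes n}$ and $R=\Fun(G^n/\langle(z,\dots,z)\rangle)$. Then $\cB_n$ is the category of $R$-modules in $\cC^{\boxtimes n}$. The local $R$-modules form a modular category of central charge $1$, which either is $\Vect$ or has dimension $4$ and contains $\sVec$. In the latter case it is the toric code, the centre of $\Vect_{\Z/2}$.

Take $H$ and $\Vect_H\to\cB_n$ from Lemma~\ref{lem:section}. The image of the group algebra of $H$ is a connected separable algebra
\[
\mathfrak A=\bigoplus_{h\in H}\mathfrak A_h,\qquad\mathfrak A_1=R,
\]
in $\cC^{\boxtimes n}$. Its left and right centres are connected \'etale algebras with braided equivalent categories of local modules \cite[Theorem~5.20]{FFRS}. One of the two centres contains $R$, because $\mathfrak A$ is an algebra in $\cB_n$. Let $\mathfrak L_0$ be the other. Its category of local modules is then $\Vect$ or the toric code.

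We determine the part of $\mathfrak L_0$ lying in $\cK_n$. For $h\ne1$, the object $\mathfrak A_h$ has no summand in $\cK_n$. A subobject of $R$ lies in $\mathfrak L_0$ exactly when the double braiding does not change its action on $\mathfrak A$. It acts on $\mathfrak A_h$ by evaluation at the base point, and the double braiding translates this point by $h$. So the part in question is $R_H=\Fun(G^n/H)$.

If $\mathfrak L_0$ is Lagrangian, put $\mathfrak L=\mathfrak L_0$. Otherwise its two nontrivial simple local modules of twist $1$ have double braiding $-1$. They cannot both contain an object of $\cK_n$, since they would be generated by these objects and would centralize each other. Add to $\mathfrak L_0$ one that contains no such object, and call the result $\mathfrak L$. In both cases $\mathfrak L$ is a Lagrangian algebra whose part in $\cK_n$ is $R_H$.

Let $X$ be a simple summand of $\mathfrak L$ with at most $\delta n$ nontrivial factors. Since $\mathfrak L$ is a local $R_H$-module, all degrees occurring in $\mathfrak L\otimes_{R_H}R$ lie in $H$. This module contains $X$, so some degree $h$ occurring in $X\otimes R$ lies in $H$. We have $h_i=1$ wherever $X_i$ is the unit, so $h=1$ by \eqref{eq:supp}. Hence $X\in\cK_n$, and $X\subset R_H$. Thus $X$ is an irreducible representation of $G^n$ with an $H$-fixed vector, and it factors through $G^J$ with $|J|\le\delta n$. Since $H$ projects onto $G^J$, it is trivial.
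\end{proof}

We arrive at our main result.

\begin{thm}\label{thm:main}
Let $A$ be a positive strongly rational VOA whose module category is nilpotent. There are $\delta>0$ and $n_0\geq1$ such that, for every positive multiple $n$ of $n_0$, the VOA $A^{\otimes n}$ has a strongly rational holomorphic extension $V$ with
\[
V_j=(A^{\otimes n})_j\qquad\text{for all }j<\delta n .
\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:lagr} to the module category of $A$, and let $\delta'$ be the resulting constant. The Lagrangian algebra has trivial twist, since the dimensions are positive. By \cite{HKL}, it is a VOA $V$ extending $A^{\otimes n}$, and the $V$-modules are its local modules. So $V$ is holomorphic. If $A$ is itself holomorphic, there is nothing more to prove. Otherwise let $h_0>0$ be the least conformal weight of an irreducible $A$-module other than $A$. Every irreducible $A^{\otimes n}$-submodule of $V$ other than $A^{\otimes n}$ has conformal weight greater than $\delta'h_0n$.
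\end{proof}

\begin{rem}
Fusion categories of prime power dimension are nilpotent \cite{GN}, so Theorem~\ref{thm:main} applies whenever the global dimension of $A$ is a prime power. If $A$ is not holomorphic, the order of the gap cannot be improved, because every irreducible $A^{\otimes n}$-module has conformal weight $O(n)$.
\end{rem}

\begin{rem}
The constants $\delta$ given by the proof are extremely small, and we do not know their best values, even for $L(\frac12,0)$. Also, the gap is measured from $A^{\otimes n}$ and not from the Virasoro subalgebra of $V$. The existence of holomorphic VOAs with a large Virasoro gap \cite{Wi,JT} is not settled by these results.
\end{rem}

\end{document}
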